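\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Sharp bounds for linear strands of multigraded free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Linear Syzygy Theorem of Green and its multigraded version, due to Brown and Erman, by determining the largest possible rank of every term of a strongly linear strand.
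\end{abstract}

\maketitle

\section{Introduction}

Green's Linear Syzygy Theorem \cite{green}, conjectured by Eisenbud, Koh, and Stillman \cite{EK}, says that a module with a long linear strand has either many generators or many linear relations of rank one. Brown and Erman \cite{BE} defined strongly linear strands over polynomial rings graded by any abelian group and extended Green's theorem to them. Their extension is a main tool in their study of curves in weighted projective space \cite{Np}.

Both theorems say where the linear strand must end, but not how large it can be before it ends. The goal of this paper is to answer the latter question. We give the optimal bound on the rank of each term, using only the number of variables and the two invariants in Green's theorem. To our knowledge, this is new even for the standard grading.

Sharp bounds of a similar flavor are known for the first nontrivial strand of a homogeneous ideal; see the work of Han--Kwak \cite{HK}, Ha--Kwon--Lee--Park \cite{HKLP}, and Caviglia--De Stefani \cite{CDS}. Those results depend on the codimension of a scheme satisfying a suitable nondegeneracy condition. The modules we consider are arbitrary and may have finite length.

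\subsection*{Results}
Let $\kk$ be an algebraically closed field of any characteristic, and let $S=\kk[x_1,\dots,x_n]$, with $n\ge 1$, be positively graded by an abelian group $A$. Write $W$ for the span of the variables. Let $M$ be a finitely generated graded $S$-module, and let $a$ be a minimal degree of $M$; for instance, $M$ could be nonzero and generated in degree $a$. Denote by $L$ the $a$-strongly linear strand of the minimal free resolution of $M$ (see \S\ref{sec:background}), and set
\[
m=\dim_\kk M_a,\qquad e=\dim\{b\otimes w\in M_a\otimes W : wb=0\}.
\]
Thus $e$ is the dimension of the affine variety of rank one linear syzygies, and $0\le e\le m+n-1$. Our starting point is the following result.

\begin{thm}[{\cite{green}, \cite[Theorems 1.4 and 6.2]{BE}}]\label{thm:old}
The length of $L$ is at most $\max\{m-1,e\}$.
\end{thm}

Write $t_+=\max\{t,0\}$. Our main result is:

\begin{thm}[Sharp Linear Syzygy Theorem]\label{thm:main}
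Let $p\ge 0$.
\begin{enumerate}
\item If $e\le m-1$, then
\[
\rank L_p\le (m-p)_+\binom{n-1}{p}+(e+1-p)_+\binom{n-1}{p-1}.
\]
\item If $e=m-1+c$ with $c\ge 0$, then
\[
\rank L_p\le \sum_{q=0}^{c}(m-p+q)_+\binom{c}{q}\binom{n-c}{p-q}.
\]
\end{enumerate}
For all $m,n\ge1$ and $0\le e\le m+n-1$, some standard graded module with these invariants attains the bound for all $p$ simultaneously. In case (2), such a module exists for every positive grading of $S$.
\end{thm}

The bounds vanish for $p>\max\{m-1,e\}$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}. For $p=1$ and $e=0$, it is the classical lemma of Hopf that a bilinear map without zero divisors has an image spanning at least $m+n-1$ dimensions.

A nonstandard grading imposes further restrictions, which Theorem~\ref{thm:old} does not detect.

\begin{thm}\label{thm:graded}
Suppose the variables of $S$ have exactly $r$ distinct degrees.
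\begin{enumerate}
\item The length of $L$ is at most $\max\bigl\{\min\{e,n\},\ \min\{m-1,n-r\}\bigr\}$.
\item If $e=0$, then $\rank L_p\le (m-p)_+\binom{n-r}{p}$ for all $p\geq 0$.
\end{enumerate}
For every positive grading and every $m\geq1$, the bound in (1) is attained for each $0\le e\le m+n-1$, and the bounds in (2) are attained simultaneously.
\end{thm}

The case $e=0$ is the one that arises from sections of vector bundles on an integral subvariety of a toric variety. The next statement sharpens the bound $m-1$ on the length given in \cite[Corollary 1.5]{BE}.

\begin{cor}\label{cor:geometric}
Let $P\subseteq (x_1,\dots,x_n)^2$ be a homogeneous prime ideal, and suppose $M$ is a torsion-free $S/P$-module. Then $\rank L_p\le (m-p)_+\binom{n-r}{p}$ for all $p\ge0$. In particular, $L$ has length at most $\min\{m-1,n-r\}$.
\end{cor}

We use Green's theorem as an input, and Theorem~\ref{thm:main}(2) follows from it by taking hyperplane sections. The real work is in Theorem~\ref{thm:main}(1). Its proof rests on a bound for the rank loci in a linear space of bilinear forms that cut out a complete intersection (Theorem~\ref{thm:rank}). This extends a result of Eisenbud on $1$-generic matrices \cite{eis88}. Since the complete intersection may be arbitrarily singular, we argue with Chow groups rather than tangent spaces.

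One refinement remains open. If we fix a grading with $r\ge2$, and $0<e<m-1$, then Theorem~\ref{thm:main}(1) holds, but we do not determine the best bound on the ranks for that particular grading; see Question~\ref{question}.

\subsection*{Notation}
We write $\PP V$ for the space of lines in a vector space $V$. The empty set has dimension $-1$, and $\binom{i}{j}=0$ unless $0\le j\le i$. The upper bounds above hold over any field, provided $e$ is computed over the algebraic closure, because extending scalars does not change $\rank L_p$.

\section{Background on strongly linear strands}\label{sec:background}

The grading on $S$ is \defi{positive} if some homomorphism $A\to\ZZ$ is positive on the degree of each variable. A degree $a$ is \defi{minimal} for $M$ if $M_a\ne0$ and $M_{a-d}=0$ for all $d\neq 0$ with $S_d\ne0$. Let $d_1,\dots,d_r$ be the distinct degrees of the variables, let $W_j$ be the span of the variables of degree $d_j$, and put $n_j=\dim W_j$.

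\begin{defn}
A \defi{pairing} is a linear map $\mu\colon B\otimes V\to C$ of finite dimensional vector spaces, with $B\ne0$. We write $vb=\mu(b\otimes v)$. Let $K_p(\mu)$ be the kernel of the Koszul map
\[
\partial\colon B\otimes\Lambda^pV\to C\otimes\Lambda^{p-1}V,\qquad
b\otimes v_1\wedge\dots\wedge v_p\mapsto\sum_i(-1)^{i-1}v_ib\otimes v_1\wedge\dots\widehat{v_i}\dots\wedge v_p,
\]
and let $\beta_p(\mu)=\dim K_p(\mu)$. We also set
\[
Y(\mu)=\{([b],[v])\in\PP B\times\PP V: vb=0\},\qquad I(\mu)=\{([b],v)\in\PP B\times V: vb=0\},
\]
and $e(\mu)=\dim Y(\mu)+1$. Note that $\dim I(\mu)=\max\{\dim B-1,e(\mu)\}$.
\end{defn}

The module $M$ determines a pairing $\mu_M\colon M_a\otimes W\to\bigoplus_jM_{a+d_j}$ with $e(\mu_M)=e$. In \cite[Definition 5.4]{BE}, the strand $L$ is obtained by applying the BGG functor to the kernel of the Koszul map on $M_a\otimes\Lambda W$. So $L_p=S\otimes_\kk K_p(\mu_M)$, and
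\begin{equation}\label{eq:rank}
\rank L_p=\beta_p(\mu_M).
\end{equation}
When $M$ is generated in degree $a$, the complex $L$ is the maximal strongly linear, quasi-split subcomplex of the resolution \cite[Theorem 1.3]{BE}. We will only need \eqref{eq:rank}.

Applied to the $\operatorname{Sym}(V)$-module $B\oplus C$, Green's theorem reads as follows.

\begin{thm}[{\cite{green}; see \cite[Theorem 7.1]{eisenbud}}]\label{thm:green}
For any pairing $\mu$, we have $K_p(\mu)=0$ for $p>\dim I(\mu)$.
\end{thm}

We record three standard reductions. For the second, compare \cite[Corollary 7.13]{eisenbud}; for the third, compare \cite[Lemma 2.19]{AN}.

\begin{lemma}\label{lem:reduce}
Let $\mu\colon B\otimes V\to C$ be a pairing with $\dim V=n$.
\begin{enumerate}
\item If $0\neq B'\subseteq B$ has codimension $i$, then $\beta_p(\mu)\le\beta_p(\mu|_{B'})+i\binom np$. If $B'$ is general, then $e(\mu|_{B'})\le(e(\mu)-i)_+$.
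\item If $V'\subset V$ is a hyperplane, then $\beta_p(\mu)\le\beta_p(\mu|_{V'})+\beta_{p-1}(\mu|_{V'})$. If $V'$ is general, then $e(\mu|_{V'})\le(e(\mu)-1)_+$.
\item Suppose $v\in V$ acts injectively on $B$, and let $\mu/v\colon B\otimes V/\kk v\to C/vB$ be the induced pairing. The natural map $K_p(\mu)\to K_p(\mu/v)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about $e$ hold because a general hyperplane in either factor of $\PP B\times\PP V$ contains no component of $Y(\mu)$. For (1), note that $K_p(\mu|_{B'})$ is the kernel of $K_p(\mu)\to B/B'\otimes\Lambda^pV$. For (2), contraction with a linear form defining $V'$ anticommutes with $\partial$. It therefore maps $K_p(\mu)$ to $K_{p-1}(\mu|_{V'})$, and the kernel is $K_p(\mu|_{V'})$.

For (3), an element of the kernel has the form $v\wedge z$ with $z\in B\otimes\Lambda^{p-1}V$. The image of $\partial(v\wedge z)=0$ in $C\otimes\Lambda^{p-1}(V/\kk v)$ is obtained by multiplying the coefficients of the class $\bar z\in B\otimes\Lambda^{p-1}(V/\kk v)$ by $v$. Hence $\bar z=0$, and so $v\wedge z=0$.
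\end{proof}

\section{Rank loci of complete intersections of bilinear forms}\label{sec:rank}

Throughout this section, $\dim B=m$, $\dim V=n$, and $1\le p<\min\{m,n\}$. We fix a subspace $U\subseteq B^*\otimes V^*$ of dimension $m+n-p$ whose common zero locus $Y\subseteq\PP B\times\PP V$ has the expected dimension $p-2$. We put $C=U^*$, so that $Y=Y(\mu)$ for the natural pairing $\mu\colon B\otimes V\to C$.

\begin{thm}\label{thm:rank}
For $1\le\rho<\min\{m,n\}$, the locus in $\PP U$ of forms of rank $\rho$ has dimension at most $\max\{\rho-1,\ 2\rho-p\}$.
\end{thm}

When $p=1$, the space $U$ is $1$-generic, and the bound is due to Eisenbud \cite[Corollary 3.3]{eis88}. We will use the following observation, often attributed to Haj\'os.

\begin{lemma}\label{lem:hajos}
If $f\in\ZZ[\xi]$ is divisible by $(\xi+1)^n$ and has at most $n$ nonzero coefficients, then $f=0$.
\end{lemma}

\begin{proof}
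Write $f=\sum a_i\xi^i$. Applying $(\xi\frac{d}{d\xi})^j$ and evaluating at $-1$ gives $\sum_i(-1)^ia_ii^j=0$ for $0\le j<n$. This is a Vandermonde system in at most $n$ unknowns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Consider the scheme
\[
Z=\{([b],[\lambda])\in\PP B\times\PP U:\lambda(b,V)=0\},
\]
which is cut out by $n$ sections of $\OO(1,1)$. We first describe its cycles of large dimension.

Let $\Sigma_j\subseteq\PP B$ be the locus where $\{v:vb=0\}$ has dimension $j$. The fiber of $Z$ over a point of $\Sigma_j$ is a projective space of dimension $m-p-1+j$. If $j\ge1$ and $\Sigma_j$ is nonempty, then $\dim\Sigma_j+j-1\le\dim Y=p-2$. It follows that $\Sigma_0$ is open and dense, and that the part $Z^\circ$ of $Z$ over $\Sigma_0$ satisfies
\begin{equation}\label{eq:boundary}
\dim(Z\setminus Z^\circ)\le m-2.
\end{equation}
The scheme $Z^\circ$ is a projective subbundle of $\Sigma_0\times\PP U$ of dimension $N=2m-p-2\ge m-1$. Thus $Z$ has dimension $N$, which is codimension $n$. Its class in
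\[
A^*(\PP B\times\PP U)=\ZZ[\xi,\eta]/(\xi^m,\eta^{m+n-p})
\]
is therefore $(\xi+\eta)^n$, where $\xi$ and $\eta$ are the hyperplane classes of the two factors.

Let $s\ge m-1$. By \eqref{eq:boundary} and excision \cite[Proposition 1.8]{fulton}, restriction $A_s(Z)\to A_s(Z^\circ)$ is an isomorphism. By excision for $\Sigma_0\subseteq\PP B$ and the projective bundle theorem \cite[Theorem 3.3]{fulton}, the group $A_*(Z^\circ)$ is spanned by the classes $\xi^i\eta^j\cap[Z^\circ]$. Consequently, every subvariety $T\subseteq Z$ of dimension $s$ has class
\begin{equation}\label{eq:class}
[T]=g(\xi,\eta)(\xi+\eta)^n\in A^*(\PP B\times\PP U)
\end{equation}
for some homogeneous polynomial $g$ of degree $N-s$ with integer coefficients.

Now suppose the theorem fails, so that the rank $\rho$ locus has a component $X$ of dimension $t$ with
\[
t\ge\rho\qquad\text{and}\qquad t\ge2\rho-p+1.
\]
The preimage of $X$ in $Z$ is a $\PP^{m-\rho-1}$-bundle over $X$; let $T$ be its closure. Then $s=\dim T=t+m-\rho-1\ge m-1$, so \eqref{eq:class} applies. The degree of $g$ is $\kappa=m-p-1-t+\rho$, and the second inequality on $t$ gives $\kappa\le m-\rho-2$. In $\ZZ[\xi,\eta]$, write
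\[
g(\xi,\eta)(\xi+\eta)^n=\sum_{i=0}^{n+\kappa}a_i\xi^i\eta^{n+\kappa-i}.
\]
Let $\rho+1\le i\le\rho+\kappa+1$. Then $i\le m-1$, and $i\le n+\kappa$ since $\rho<n$. Because $n+\kappa+t-\rho=m+n-p-1$, we have
\[
a_i=\deg\bigl([T]\cdot\xi^{m-1-i}\eta^{t-\rho+i}\bigr).
\]
This number is zero, since $t-\rho+i>t$ and the image of $T$ in $\PP U$ has dimension $t$.

We have shown that $\kappa+1$ of the $n+\kappa+1$ coefficients $a_i$ vanish. Lemma~\ref{lem:hajos} now implies that $g=0$, and so $[T]=0$. This is impossible, as $T$ has positive degree in the Segre embedding.
\end{proof}

\begin{cor}\label{cor:transverse}
There exist $v\in V$ and a $p$-dimensional subspace $B'\subseteq B$ such that $v$ acts injectively on $B$, and $vB+Vb=C$ for all nonzero $b\in B'$.
\end{cor}

\begin{proof}
A general $v$ acts injectively, since $\dim Y<n-1$. We have $vB+Vb\ne C$ if and only if $([b],[v])$ is in the image of
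\[
D=\{([b],[v],[\lambda])\in\PP B\times\PP V\times\PP U:\lambda(b,V)=0=\lambda(B,v)\}.
\]
Let $D_\rho\subseteq D$ be the locus where $\lambda$ has rank $\rho$; it is empty unless $1\le\rho<\min\{m,n\}$. Theorem~\ref{thm:rank} leaves two possibilities for each $\rho$.

If the rank $\rho$ locus has dimension at most $\rho-1$, then the image of $D_\rho$ in $\PP V$ has dimension at most $(\rho-1)+(n-\rho-1)=n-2$, so it misses a general $[v]$. Otherwise,
\[
\dim D_\rho\le(2\rho-p)+(m-\rho-1)+(n-\rho-1)=(n-1)+(m-p-1).
\]
In either case, the fiber of $D_\rho$ over a general $[v]$ is empty or has dimension at most $m-p-1$. The images of these fibers in $\PP B=\PP^{m-1}$ are disjoint from a general $\PP B'=\PP^{p-1}$.
\end{proof}

\section{A sharp Linear Syzygy Theorem}\label{sec:main}

In this section, $\mu\colon B\otimes V\to C$ is a pairing with $\dim B=m$ and $\dim V=n$. By \eqref{eq:rank}, the inequalities in Theorem~\ref{thm:main} are statements about such pairings.

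\subsection{Proof of Theorem~\ref{thm:main}(2)}
We prove a slightly more flexible statement.

\begin{prop}\label{prop:large}
If $0\le c\le n$ and $\dim I(\mu)\le m-1+c$, then
\[
\beta_p(\mu)\le\sum_{q=0}^c(m-p+q)_+\binom cq\binom{n-c}{p-q}.
\]
\end{prop}

\begin{proof}
Suppose $c=0$. The case $p=0$ is trivial, and the case $p\ge m$ is Theorem~\ref{thm:green}. For $0<p<m$, take a general $B'\subseteq B$ of dimension $p$. Lemma~\ref{lem:reduce}(1) gives $\dim I(\mu|_{B'})\le p-1$, so $K_p(\mu|_{B'})=0$ by Theorem~\ref{thm:green}. Hence $\beta_p(\mu)\le(m-p)\binom np$.

If $c>0$, then the restriction of $\mu$ to a general hyperplane of $V$ satisfies the hypothesis with $(n-1,c-1)$ in place of $(n,c)$. The result follows by induction from Lemma~\ref{lem:reduce}(2) and Pascal's identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
The next lemma is an instance of the determinantal formulas for hyperdeterminants of boundary format \cite[Chapter 14]{GKZ}. We include the proof to make clear that it holds in every characteristic.

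\begin{lemma}\label{lem:boundary}
Suppose $m=p\le n$ and $\dim C=n-p+1$. If $Vb=C$ for all nonzero $b\in B$, then $K_p(\mu)=0$.
\end{lemma}

\begin{proof}
On $\PP B\times\PP C^*=\PP^{p-1}\times\PP^{n-p}$, the map $V\otimes\OO(-1,-1)\to\OO$ given by $v\mapsto\lambda(vb)$ is surjective, so its Koszul complex is exact. After twisting by $\OO(-1,p)$, the terms are
\[
\Lambda^iV\otimes\OO(-1-i,\,p-i),\qquad 0\le i\le n.
\]
Those with $i\le p-2$ have no cohomology because of the first factor, and those with $i>p$ have none because of the second. The terms with $i=p$ and $i=p-1$ have cohomology only in degree $p-1$. So the map between these two cohomology groups is an isomorphism. By Serre duality on $\PP B$, this map is $\partial\colon B\otimes\Lambda^pV\to C\otimes\Lambda^{p-1}V$, tensored with $\det B$.
\end{proof}

The following is the key case of the theorem.

\begin{prop}\label{prop:key}
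If $e(\mu)<p$, then $\beta_p(\mu)\le(m-p)_+\binom{n-1}{p}$.
\end{prop}

\begin{proof}
For $p\ge m$ this is Theorem~\ref{thm:green}, and for $p>n$ it is trivial. We have $K_n(\mu)=\{b:Vb=0\}\otimes\det V$, which vanishes if $e(\mu)<n$. So we may assume $1\le p<\min\{m,n\}$.

We first reduce to the setting of \S\ref{sec:rank}. The image of $C^*$ in $B^*\otimes V^*$ is a linear system with base locus $Y(\mu)$, and $\dim Y(\mu)\le p-2$. Choose general members $\lambda_1,\dots,\lambda_{m+n-p}$ one at a time. If $i<m+n-p$ and the zero locus of $\lambda_1,\dots,\lambda_i$ has pure dimension $m+n-2-i\ge p-1$, then none of its components lies in $Y(\mu)$, so $\lambda_{i+1}$ vanishes on none of them. Thus the $\lambda_i$ span a space $U$ of dimension $m+n-p$ whose zero locus has dimension $p-2$. The pairing $B\otimes V\to U^*$ factors through $\mu$, so its $K_p$ contains $K_p(\mu)$. We may therefore assume $C=U^*$.

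Take $v$ and $B'$ as in Corollary~\ref{cor:transverse}. We have $\dim V/\kk v=n-1$ and $\dim C/vB=n-p$, and the pairing
\[
(\mu/v)|_{B'}\colon B'\otimes V/\kk v\to C/vB
\]
satisfies the hypotheses of Lemma~\ref{lem:boundary}. So its $K_p$ vanishes. Parts (3) and (1) of Lemma~\ref{lem:reduce} now give
\[
\beta_p(\mu)\le\beta_p(\mu/v)\le(m-p)\binom{n-1}{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $e=e(\mu)\le m-1$. The case $p=0$ is trivial, and the case $p>e$ is Proposition~\ref{prop:key}. Suppose $1\le p\le e$, and let $B'\subseteq B$ be general of codimension $e+1-p$. Then $\dim B'=m-1-e+p$ and $e(\mu|_{B'})<p$. By Lemma~\ref{lem:reduce}(1) and Proposition~\ref{prop:key},
\begin{align*}
\beta_p(\mu)&\le(m-1-e)\binom{n-1}{p}+(e+1-p)\binom np\\
&=(m-p)\binom{n-1}{p}+(e+1-p)\binom{n-1}{p-1}.\qedhere
\end{align*}
\end{proof}

The sharpness assertions are proven in \S\ref{sec:sharp}.

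\section{Bounds that depend on the grading}\label{sec:graded}

Let $B=M_a$, $C_j=M_{a+d_j}$, and $\mu=\mu_M$. Since $W_jB\subseteq C_j$, a vector $w=\sum w_j$ with $w_j\in W_j$ annihilates $b\in B$ if and only if every $w_j$ does. Similarly, $K_p(\mu)$ is the direct sum of its intersections $K_{p_1,\dots,p_r}$ with the spaces $B\otimes\bigotimes_j\Lambda^{p_j}W_j$, where $\sum p_j=p$.

\begin{proof}[Proof of Theorem~\ref{thm:graded}(1)]
Suppose $K_p(\mu)\ne0$. Then $p\le n$, and $p\le\max\{m-1,e\}$ by Theorem~\ref{thm:green}. It suffices to show that $p>n-r$ implies $p\le e$.

If $p>n-r$, then some nonzero $K_{p_1,\dots,p_r}$ has $p_j=n_j$ for some $j$. Let $B_0=\{b\in B:W_jb=0\}$, let $W'=\bigoplus_{i\ne j}W_i$, and let $\mu'$ be the restriction of $\mu$ to $B_0\otimes W'$. A nonzero element of $K_{p_1,\dots,p_r}$ is the product of a generator of $\det W_j$ with some $y\in B\otimes\Lambda^{p-n_j}W'$. The $C_j$-component of the equation $\partial=0$ says that the coefficients of $y$ lie in $B_0$, and the other components say that $y\in K_{p-n_j}(\mu')$. By Theorem~\ref{thm:green}, $\dim I(\mu')\ge p-n_j$. The set $I(\mu')\times(W_j\setminus0)$ consists of pairs $([b],w)$ with $w\ne0$ and $wb=0$, so $e\ge p$.
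\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}(2)]
We will choose nonzero $v_j\in W_j$, for $j=1,\dots,r$ in turn, so that
\[
I_j=\Bigl\{([b],\bar w_1,\dots,\bar w_j)\in\PP B\times\prod_{i\le j}W_i/\kk v_i\ :\ w_ib\in v_iB\text{ for all }i\le j\Bigr\}
\]
has dimension at most $m-1$. This holds for $I_0=\PP B$. Suppose it holds for $I_{j-1}$, and write $[b_\tau]$ for the first coordinate of $\tau\in I_{j-1}$.

Since $e=0$, multiplication defines a morphism $\varphi\colon\PP B\times\PP W_j\to\PP C_j$. It is finite, because $\varphi^*\OO(1)$ is ample. Hence
\[
\{(\tau,[w],[b'],[v]):\varphi([b_\tau],[w])=\varphi([b'],[v])\}
\]
has finite fibers over $I_{j-1}\times\PP W_j$, and so it has dimension at most $(m-1)+(n_j-1)$. Its fiber over a general point $[v]=[v_j]$ of $\PP W_j$ thus has dimension at most $m-1$. It follows that $\{(\tau,w)\in I_{j-1}\times W_j:wb_\tau\in v_jB\}$ has dimension at most $m$. This set is an $\mathbb A^1$-bundle over $I_j$, so $\dim I_j\le m-1$.

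Now consider the pairing $\bar\mu\colon B\otimes\bigoplus_jW_j/\kk v_j\to\bigoplus_jC_j/v_jB$. Each $v_j$ maps $B$ injectively into its own summand $C_j$, so $r$ applications of Lemma~\ref{lem:reduce}(3) show that $K_p(\mu)$ embeds in $K_p(\bar\mu)$. Since $I(\bar\mu)=I_r$, Proposition~\ref{prop:large} applies with $c=0$ and gives $\beta_p(\bar\mu)\le(m-p)_+\binom{n-r}{p}$.
\end{proof}

\begin{remark}\label{rem:fine}
For $0<p<m$, the proof embeds $K_p(\mu)$ in $B/B'\otimes\Lambda^p(\bigoplus_jW_j/\kk v_j)$, where $\dim B'=p$. This embedding respects the decomposition by $(p_1,\dots,p_r)$. So, when $e=0$,
\[
\dim K_{p_1,\dots,p_r}\le(m-p)_+\prod_{j=1}^r\binom{n_j-1}{p_j}.
\]
The corresponding summand of $L_p$ is generated in degree $a+\sum p_jd_j$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
If $wb=0$ with $0\neq b\in M_a$ and $w\in W$, then $w\in P\cap W=0$. So $e=0$, and Theorem~\ref{thm:graded} applies.
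\end{proof}

\begin{example}
In \cite[Example 6.6]{BE}, Brown and Erman compute the strongly linear strand for the canonical module of a rational curve in $\PP(1,1,1,2,2)$. It has the form
\[
S(-1)^3\leftarrow S(-2)^4\oplus S(-3)^2\leftarrow S(-3)\oplus S(-4)^2\leftarrow0.
\]
Here $m=3$, $n=5$, and $r=2$. Theorem~\ref{thm:old} bounds the length by $2$. Corollary~\ref{cor:geometric} bounds the ranks by $3,6,3$, and Remark~\ref{rem:fine} refines this to $3,\ 4+2,\ 1+2$. All of these bounds are attained.
\end{example}

\section{Extremal modules}\label{sec:sharp}

Fix any positive grading on $S$ and an integer $m\ge1$. Let $P_i\subset\kk[t]$ be the space of polynomials of degree less than $i$. In both constructions below, $M$ is generated by $M_0=P_m$ and is annihilated by $(x_1,\dots,x_n)^2$.

\begin{construction}\label{con:large}
Let $0\le c\le n$, and choose distinct $\gamma_{c+1},\dots,\gamma_n\in\kk$. Let $M=P_m\oplus\bigoplus_{i>c}\kk z_i$, where $\deg z_i=\deg x_i$. For $f\in P_m$, set $x_if=0$ if $i\le c$ and $x_if=f(\gamma_i)z_i$ if $i>c$.
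\end{construction}

\begin{prop}\label{prop:sharplarge}
This module has $e=m-1+c$, and it attains the bound in Theorem~\ref{thm:main}(2) for all $p$.
\end{prop}

\begin{proof}
The points $[f]$ with exactly $i$ zeros among the $\gamma$'s form a locus of dimension $m-1-i$, if there are any, and the annihilator of such an $f$ in $W$ has dimension $c+i$. So $e\le m-1+c$. Equality follows by taking $i=0$ if $c>0$, and $i=1$ if $c=0$ and $m>1$. It is automatic if $c=0$ and $m=1$.

Let $x_J$ be a wedge product of $p$ distinct variables, exactly $q$ of which are among $x_1,\dots,x_c$. If $f$ vanishes at the $p-q$ points corresponding to the others, then $f\otimes x_J\in K_p(\mu_M)$. Such $f$ form a space of dimension $(m-p+q)_+$. Summing over $J$ gives the result.
\end{proof}

\begin{construction}\label{con:small}
Let $0\le e\le m-1$. Choose disjoint subsets $\Gamma_0,\dots,\Gamma_r$ of $\kk$, with $|\Gamma_0|=m-1-e$ and $|\Gamma_j|=n_j$ for $j\geq1$. Identify $W_j$ with $P_{n_j}$ so that the variables become the Lagrange basis for $\Gamma_j$. Let $M=P_m\oplus\bigoplus_jC_j$, where $C_j$ is the space of functions on $\Gamma_0\cup\Gamma_j$, placed in degree $d_j$. The map $P_m\otimes W_j\to C_j$ is given by multiplying polynomials and evaluating.
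\end{construction}

\begin{prop}\label{prop:sharpsmall}
This module has $e(\mu_M)=e$, and for all $p$ it satisfies
\begin{equation}\label{eq:lower}
\rank L_p\ge(m-p)_+\binom{n-r}{p}+(e+1-p)_+\left(\binom np-\binom{n-r}{p}\right).
\end{equation}
\end{prop}

\begin{proof}
Consider the points $[f]$ whose set of zeros in $\bigcup_{j\ge0}\Gamma_j$ is a given set $\Theta$ with $|\Theta|\le m-1$. They form a locus of dimension $m-1-|\Theta|$. Put $u=|\Gamma_0\setminus\Theta|$. The annihilator of such an $f$ in $W_j$ has dimension $(|\Theta\cap\Gamma_j|-u)_+$. So its annihilator in $W$, if nonzero, has dimension at most $|\Theta\setminus\Gamma_0|-u$. The resulting pairs $([f],w)$ with $w\ne0$ form a locus of dimension at most
\[
m-1-|\Theta|+|\Theta\setminus\Gamma_0|-u=m-1-|\Gamma_0|=e.
\]
Thus $e(\mu_M)\le e$. If $e\ge1$, equality is achieved when $\Theta$ consists of $\Gamma_0$ and one more point.

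Write $w_{j,i}\in W_j$ for the vector corresponding to $t^i$. The $n-r$ elements
\[
t\otimes w_{j,i}-1\otimes w_{j,i+1}\in\kk[t]\otimes W,\qquad 1\le j\le r,\quad 0\le i\le n_j-2,
\]
are linearly independent at every value of $t$. They are killed by each of the $\kk[t]$-linear maps $\kk[t]\otimes W\to\kk[t]\otimes W_j\to\kk[t]$ given by projection and multiplication. Their $p$-fold wedge products, multiplied by elements of $P_{m-p}$, therefore span a subspace $K'\subseteq K_p(\mu_M)$ of dimension $(m-p)_+\binom{n-r}{p}$. This proves \eqref{eq:lower} for $p>e$.

Suppose $p\le e$, and consider the map on $K_p(\mu_M)\subseteq P_m\otimes\Lambda^pW$ given by evaluation at the points of $\Gamma_0$. Since $m-p\ge|\Gamma_0|$, the image of $K'$ has dimension $(m-1-e)\binom{n-r}{p}$. The kernel contains $f\otimes x_J$ whenever $x_J$ is a wedge product of $p$ distinct variables and $f$ vanishes on $\Gamma_0$ and at the $p$ points corresponding to those variables. These elements span a space of dimension $(e+1-p)\binom np$. Adding the two dimensions gives \eqref{eq:lower}.
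\end{proof}

\begin{proof}[Proof of sharpness in Theorems~\ref{thm:main} and~\ref{thm:graded}]
Proposition~\ref{prop:sharplarge} handles Theorem~\ref{thm:main}(2). The right side of \eqref{eq:lower} equals the bound in Theorem~\ref{thm:main}(1) when $r=1$, and it equals the bound in Theorem~\ref{thm:graded}(2) when $e=0$.

It remains to treat Theorem~\ref{thm:graded}(1). If $e\le m-1$, the right side of \eqref{eq:lower} is positive for both $p=\min\{e,n\}$ and $p=\min\{m-1,n-r\}$. If $e=m-1+c$ with $c\ge0$, the bound on the length is $p=\min\{e,n\}$, and the term $q=\min\{c,p\}$ in Theorem~\ref{thm:main}(2) is positive.
\end{proof}

We close with the case that we have not settled.

\begin{question}\label{question}
Suppose $r\ge2$ and $0<e<m-1$. Is the right side of \eqref{eq:lower} an upper bound on $\rank L_p$ for every module with these invariants?
\end{question}

The results above give a positive answer to the same question when $r=1$, when $e=0$, and when $e=m-1$. The remaining range appears to involve a different phenomenon. For example, let $r=2$ and $n_1=n_2=2$, and let the two variables of degree $d_j$ act by the identity and by an $m\times m$ matrix $X_j$. Assume that $X_1$ and $X_2$ have one-dimensional eigenspaces and no common eigenvector. Then $e=1$ and $K_2(\mu_M)\cong\ker(X_1X_2-X_2X_1)$, so the question asks whether this commutator has rank at least $2$. It does, by Laffey's theorem that two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{laffey}. A positive answer to Question~\ref{question} would thus generalize this consequence of Laffey's theorem as well.

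\end{document}
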